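\documentclass{amsart}
\usepackage{amssymb}
\newcommand\C{\mathbb C}\newcommand\Z{\mathbb Z}\newcommand\Q{\mathbb Q}
\newcommand\N{\mathbb N}\newcommand\cO{\mathcal O}
\DeclareMathOperator\gr{gr}\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Proj{Proj}\DeclareMathOperator\ord{ord}
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Hypersurface singularities with integral homology sphere links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann and Wahl showed that a normal surface singularity with integral homology sphere link is of splice type if every leaf of its splice diagram carries an end-curve function. For hypersurfaces we replace this by a condition at a single, arbitrary exceptional curve: its graded ring should be a complete intersection. The condition holds, for instance, if the normalized blow-up has irreducible exceptional curve.

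We also prove results that depend on the link alone. A Seifert homology sphere with four or more singular fibers is never a hypersurface link. If $p<q<r<4p$, every hypersurface with link $\Sigma(p,q,r)$ is a higher weight deformation of $x^p+y^q+z^r=0$, and so satisfies the Casson Invariant Conjecture.
\end{abstract}
\maketitle

Let $(X,o)$ be a normal surface singularity whose link is an integral homology sphere. Each leaf of the minimal good resolution graph determines a knot in the link. An \emph{end-curve function} for the leaf is a function whose zero divisor is reduced and has this knot as its link. Neumann and Wahl characterized their complete intersections of splice type as follows.

\begin{theorem*}[{\cite[Theorem 4.1]{NW05}}]
If every leaf has an end-curve function, then the splice diagram satisfies the semigroup condition and $X$ is a complete intersection of splice type.
\end{theorem*}

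They later extended this to rational homology sphere links \cite{NW10}. Their motivation was the Casson Invariant Conjecture \cite{NW90}, which predicts that the signature of the Milnor fiber of a complete intersection is eight times the Casson invariant of its homology sphere link. They proved it for splice type singularities whose nodes lie on a line. N\'emethi and Okuma \cite{NO} proved it for all splice type singularities; see also \cite{CPS} on the stronger Milnor Fiber Conjecture.

To apply these results one must know that $X$ is of splice type. This can fail for Gorenstein singularities, already with link $\Sigma(2,13,31)$ \cite{LMN}. We show that for hypersurfaces it can be tested at one exceptional curve. For a divisorial valuation $\nu$ centered at $o$, write
\[\gr_\nu\cO_X=\bigoplus_k\{\nu\ge k\}/\{\nu>k\}.\]

\begin{theoremi}\label{A}
Let $X=\{f=0\}\subset\C^3$ be an isolated singularity with integral homology sphere link. Then $X$ is of splice type if and only if $\gr_\nu\cO_X$ is a complete intersection for at least one divisorial valuation $\nu$.
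\end{theoremi}

Here ``complete intersection'' includes finite generation. The ``only if'' part is \cite[Theorem 5.3]{NW05}. In the other direction, no function with irreducible zero set is assumed to exist.

\begin{corollaryi}\label{B}
Such an $X$ is of splice type, and hence satisfies the semigroup condition and the Casson Invariant Conjecture, in each of the following cases.
\begin{enumerate}
\item For some coordinates and positive weights, the initial form of $f$ is an irreducible polynomial.
\item For some coordinates and some $a,b\ge1$, the ideal $(x^a,y^b)\cO_X$ has finite colength and a single Rees valuation.
\item The exceptional curve of the normalized blow-up of $o$ is irreducible.
\end{enumerate}
\end{corollaryi}

Case (1) includes all weighted L\^e--Yomdin singularities with irreducible weighted tangent cone. Homology sphere links in that class were studied in \cite{ACM}.

Neumann and Wahl point out in \cite[Section 6]{NW05} that they have no proof of their conjecture even for hypersurfaces with link $\Sigma(p,q,r)$, apart from cases, such as the weakly elliptic ones, treated by N\'emethi \cite{Ne}. Our second theorem addresses this, with no analytic hypothesis.

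\begin{theoremi}\label{C}
Let $X\subset\C^3$ be an isolated singularity whose link is the homology sphere $\Sigma(p_1,\dots,p_n)$, where $n\ge3$ and $1<p_1<\dots<p_n$.
\begin{enumerate}
\item Then $n=3$.
\item If $p_3<4p_1$, then $X$ has an equation $x^{p_1}+y^{p_2}+z^{p_3}+(\text{higher weight terms})=0$. In particular the Casson Invariant Conjecture holds for $X$.
\end{enumerate}
\end{theoremi}

One would like to know that \emph{every} hypersurface with homology sphere link is of splice type. We do not prove this, nor do we remove the inequality in Theorem \ref{C}(2).

The paper is organized as follows. Section \ref{s1} introduces the graded rings that we need. Section \ref{s2} classifies those given by one equation, using the theory of affine surfaces. Section \ref{s3} applies the classification inductively. Section \ref{s4} carries the complete intersection property along the resolution graph to the leaves, proving Theorem \ref{A} and Corollary \ref{B}. Section \ref{s5} proves Theorem \ref{C} by means of the log canonical modification of $(\C^3,X)$.

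\section{Graded rings with homology sphere links}\label{s1}

Graded rings are finitely generated over their degree zero part $\C$. We divide the degrees by their greatest common divisor unless the grading is inherited from a larger ring.

Let $D$ be a $\Q$--divisor on $\mathbb P^1$ whose coefficient at $c$ has denominator $d_c$, and put $P=\prod d_c$. If $\deg D=1/P$, we call $B=\bigoplus_kH^0(\mathbb P^1,\lfloor kD\rfloor)$ a \emph{Brieskorn ring}. These are exactly the normal graded domains of dimension two with homology sphere link. We use the following standard facts (see \cite{Mo}).
\begin{itemize}
\item The $d_c$ are pairwise coprime. The ring $B$ is a polynomial ring exactly when at most two of them exceed $1$.
\item $B$ is factorial, with one homogeneous prime $\xi_c$, of degree $P/d_c$, for each $c\in\mathbb P^1$. The $\C^*$--orbit $\xi_c=0$ has isotropy of order $d_c$.
\item $\dim B_k\sim k/P$, and $\dim B_k\le1$ for $k<P$. The space $B_P$, which we call the \emph{pencil}, has any two of the $\xi_c^{d_c}$ as a basis.
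\item If $c_1,\dots,c_s$, $s\ge2$, include all points with $d_c>1$, then $B$ is free over $\C[\xi_1^{d_1},\xi_2^{d_2}]$ on the monomials $\prod\xi_j^{a_j}$ with $0\le a_j<d_j$.
\end{itemize}

\begin{definition}
A graded domain $R$ is \emph{spherical} if its normalization is a Brieskorn ring $B$ and $\Spec B\to\Spec R$ is bijective. A spherical ring is \emph{splice-like} if it is generated by powers of the $\xi_c$, and either two primes suffice for this or $R$ contains the pencil.
\end{definition}

If $R$ is spherical and $m$ divides $P$, then the Veronese subring $R^{(m)}$ is spherical. Indeed, its normalization belongs to $mD$, and bijectivity passes to quotients by $\mu_m$.

The splice-like rings for which two primes suffice are the products $\C[\xi_1^{\Gamma_1}]\otimes\C[\xi_2^{\Gamma_2}]$ of two monomial curves, where the $\Gamma_i$ are numerical semigroups.

\begin{lemma}\label{like}
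Let $R$ be splice-like. Call a point $c$ \emph{available} if $R$ contains a positive power of $\xi_c$.
\begin{enumerate}
\item Either $R$ contains the pencil, or exactly two points are available.
\item If $c_1\ne c_2$ are available and $d_c=1$ for all other $c$, then $R$ is generated by powers of $\xi_1,\xi_2$. In particular, if $B$ is a polynomial ring, then $R$ is a product of two monomial curves.
\item If $R$ is a complete intersection and $c$ is available, then the associated graded ring of $R$ for the order along $\xi_c=0$ is a complete intersection semigroup ring. It is generated by powers of $\xi_c$ and by elements of order zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\C[\xi_1^{\Gamma_1}]\otimes\C[\xi_2^{\Gamma_2}]$ contains $(\xi_1^{d_1}+\lambda\xi_2^{d_2})^k$ with $\lambda\ne0$, it contains each monomial of the expansion. So $d_i\in\Gamma_i$.

(2) This is clear if only two points are available. Otherwise $R$ contains the pencil, and every other prime is a linear combination of $\xi_1^{d_1}$ and $\xi_2^{d_2}$.

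(3) Again we may assume that $R$ contains the pencil. Let $c=c_1,\dots,c_s$, $s\ge2$, include all points with $d_c>1$. Put $\Gamma_j=\{\gamma:\xi_j^\gamma\in R\}$. It contains $d_j$. It also meets every class modulo $d_j$, because all other primes have degree divisible by $d_j$.

Put $T=\bigotimes_j\C[\xi_j^{\Gamma_j}]$ and $y_j=\xi_j^{d_j}$. Then $T$ is free over $\C[y_1,\dots,y_s]$ on the monomials $\xi^a$ in which each $a_j$ is the least element of $\Gamma_j$ in its class modulo $d_j$. Comparing with the basis of $B$, and scaling the $\xi_j$, we get
\[R=T/(y_j-y_2-\lambda_jy_1:\ j\ge3).\]
The relations form a regular sequence, so $T$ is a complete intersection. The basis elements $\xi^ay_1^iy_2^k$ of $R$ are distinguished by their degree and their order along $\xi_1=0$. Hence the associated graded ring is $T/(y_j-y_2:j\ge3)$, a complete intersection with the stated generators. It is a bigraded domain with pieces of dimension at most one, and so is a semigroup ring.
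\end{proof}

Now let $X$ be normal with homology sphere link, and let $\nu$ be given by a curve $E\cong\mathbb P^1$ on a good resolution. Contract all other exceptional curves, obtaining $X_\nu\to X$ with exceptional curve $C$. The graph is a tree, so $E\to C$ is a homeomorphism.

Let $D$ be the restriction to $E$ of the numerical pull-back of $-C$. Let $d_c$ be the determinant of the branch of the graph attached at $c\in E$, or $1$ if there is none. Unimodularity gives $\deg D=1/\prod d_c$. The denominator of $D$ at $c$ divides $d_c$, and therefore equals it. Thus $D$ defines a Brieskorn ring $B_\nu$, which contains $\gr_\nu\cO_X$. The initial form of a function is divisible by $\xi_c$ exactly when the strict transform of its zero set on $X_\nu$ passes through $c$.

\begin{lemma}\label{sph}
If $R=\gr_\nu\cO_X$ is finitely generated, then it is spherical with normalization $B_\nu$.
\end{lemma}

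\begin{proof}
Under this hypothesis $X_\nu=\Proj\bigoplus_k\{\nu\ge k\}$, the divisor $-C$ is $\Q$--Cartier and ample, and $C=\Proj R$. The extension $R\subset B_\nu$ is finite and birational, and it induces a bijection on orbits. We must compare isotropy groups.

The germ $(X_\nu,c)$ has a rational homology sphere link with first homology of order $d_c$. Its class group is an extension of this homology group by a vector space. Hence the torsion class $d_cC$ is trivial at $c$. By ampleness, $R$ has elements nonzero at $c$ in degrees $k$ and $k+d_c$ for suitable $k$. So the isotropy order of this orbit in $\Spec R$ divides $d_c$, and thus equals $d_c$.
\end{proof}

\section{Spherical rings given by one equation}\label{s2}

We need three facts about affine varieties.
\begin{enumerate}
\item[(F1)] A smooth affine surface $F$ with $\chi(F)<0$ has an $\mathbb A^1$--fibration. For any $\mathbb A^1$--fibration of a smooth affine surface $F$ onto a smooth curve $\Gamma$, one has $\chi(F)\ge\chi(\Gamma)$.
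\item[(F2)] The kernel of a nonzero locally nilpotent derivation of $\C[x_1,x_2,x_3]$ is a factorially closed polynomial ring in two variables. The general fibers of the resulting map to $\C^2$ are affine lines \cite{Mi85}.
\item[(F3)] If a normal $\Q$--acyclic affine surface has a singular point that is not a cyclic quotient singularity, then it has no other singular point.
\end{enumerate}

Both (F1) and (F3) rest on the logarithmic Bogomolov--Miyaoka--Yau inequality (see \cite[Section 2]{Pa1}): negative orbifold Euler characteristic forces the smooth locus to have logarithmic Kodaira dimension $-\infty$. Fact (F1) then follows from the theorem of Fujita, Miyanishi and Sugie \cite{Mi}.

In (F3), a surface with a non-quotient singularity is the quotient of a cone by a finite group acting freely off the vertex \cite{Pa2}. If all singularities are quotient singularities, a second one makes the orbifold Euler characteristic negative. By \cite{MS} the surface is then either $\C^2/G$, or $\mathbb A^1$--fibered with only cyclic singularities.

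\begin{lemma}\label{well}
Give $x_1,x_2,x_3$ pairwise coprime weights $w_1,w_2,w_3$, and suppose that $\C[x_1,x_2,x_3]/(g)$ is spherical. After renumbering and scaling the variables, either
\[g=x_1-h(x_2,x_3),\]
or $w_1>w_2>1$ and
\[g=\bigl(x_1+h_1(x_2,x_3)\bigr)^{w_2}+\bigl(x_2+h_2(x_3)\bigr)^{w_1}.\]
\end{lemma}

\begin{proof}
Let $d=\deg g$. Let $I$ be the set of $i$ such that $w_i>1$ and $g$ does not vanish on the $x_i$--axis. Only the axes can have nontrivial isotropy, so $P=\prod_{i\notin I}w_i$. Comparing Hilbert functions gives $d/(w_1w_2w_3)=1/P$. Thus
\[d=\prod_{i\in I}w_i .\]
If $|I|\le1$, then $g$ has a linear term and we are in the first case.

Suppose $|I|\ge2$. The curve $g=0$ in the weighted projective plane is a topological sphere, so its complement $U$ has $\chi(U)=1$. The smooth irreducible surface $F=\{g=1\}$ satisfies $F/\mu_d=U$, whence
\begin{equation}\label{chi}
\chi(F)=d\Bigl(1-\sum_{i\in I}(1-1/w_i)\Bigr)<0 .
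\end{equation}
By (F1), $F$ is $\mathbb A^1$--fibered over a hyperbolic curve. This fibration is unique, hence $\mu_d$--equivariant. Since $U$ has finite class group, some nonzero sum of fibers is the divisor of a regular function. So the base is affine.

The derivations of $\cO(F)$ that are locally nilpotent and tangent to the fibers therefore form a nonzero $\mu_d$--stable vector space. An eigenvector induces a homogeneous locally nilpotent derivation of $\C[x][1/g]=\cO(F\times\C^*)^{\mu_d}$. Multiplying by a power of $g$, we get one of $\C[x]$, with $g$ in its kernel.

By (F2) the kernel is $\C[b_1,b_2]$, with $b_1,b_2$ homogeneous primes of degrees $e_1,e_2$. These degrees are coprime (compare \cite{Da}): a root of unity fixing $b_1$ and $b_2$ has a fixed point on each general fiber of $(b_1,b_2)$, so it fixes a surface and is trivial.

Each homogeneous prime of $\C[b_1,b_2]$ defines a surface in $\C^3$ on which $b_1,b_2$ do not both vanish identically. So $(b_1,b_2)$ is surjective, and $F$ is $\mathbb A^1$--fibered onto the curve $g=1$ in $\C^2$. By (F1) and \eqref{chi} this curve is not a line. Hence, after scaling, $g=b_1^{e_2}+b_2^{e_1}$ and $d=e_1e_2$. Now (F1) gives
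\[\sum_{i\in I}(1-1/w_i)\le(1-1/e_1)+(1-1/e_2).\]

For $i\in I$, one of the $b_j$ is nonzero on the $x_i$--axis, so $w_i$ divides $e_j$. Thus $e_1$ and $e_2$ are the products of the weights in the two parts of a partition of $I$. Since $1-1/ww'<(1-1/w)+(1-1/w')$ for $w,w'>1$, each part has one element. So we may take $I=\{1,2\}$ and $e_i=w_i$, and $b_i$ contains the term $x_i$.
\end{proof}

\begin{proposition}\label{prod}
Let $W=\bigotimes_{i=1}^3\C[t_i^{\Gamma_i}]$ be a graded product of monomial curves, and let $g\in W$ be homogeneous. Suppose that $R=W/(g)$ is spherical and that $R\to\C[t_1,t_2,t_3]/(g)$ is a birational extension of domains. Then $R$ is splice-like.
\end{proposition}

\begin{proof}
The ring $\C[t]/(g)$ is spherical too. We may assume that $g$ is not a variable. Let $n_i$ be the greatest common divisor of the weights of the two variables other than $t_i$, and put $x_i=t_i^{n_i}$. Since $t_i$ does not divide $g$, we have $g\in\C[x_1,x_2,x_3]$.

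All orbits in $t_i=g=0$ have isotropy order divisible by $n_i$. Hence $n_1n_2n_3$ divides $P$, and
\begin{equation}\label{one}
\text{if $n_i>1$, then $t_i=g=0$ contains only one nonzero orbit.}
\end{equation}
So the Veronese ring $\C[x]/(g)$ is spherical. Its weights $w_i$ are pairwise coprime, and Lemma \ref{well} applies. Note that every monomial of $g$ lies in $W$.

Suppose $g=x_1-h(x_2,x_3)$. If $n_1=1$, then $\Gamma_1=\N$ and $R$ is a product of two monomial curves. If $n_1>1$, then $h$ is a prime power by \eqref{one}. Each $t_i$ then vanishes on only one orbit, so $R$ is generated by prime powers of its normalization. If $h$ is a power of $x_2$ or of $x_3$, two primes suffice. Otherwise $h=(\alpha x_2^{w_3}+\beta x_3^{w_2})^k$ with $\alpha\beta\ne0$. Expanding shows that $x_2^{w_3}$ and $x_3^{w_2}$ lie in $W$, and they span the pencil.

Now suppose $g=(x_1+h_1)^{w_2}+(x_2+h_2)^{w_1}$. The normalization of $\C[x]/(g)$ is $\C[\zeta,x_3]$, where $\zeta$ has weight $1$ and $x_i+h_i$ is a nonzero multiple of $\zeta^{w_i}$. Both $h_i$ are divisible by $x_3$.

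We claim that $h_i\ne0$ forces $n_i=1$. If $n_i>1$, then by \eqref{one} $x_i$ is a multiple of $(\zeta^{w_3}+\alpha x_3)^k$, with $\alpha\ne0$. Then $kw_3=w_i$, so $w_3=1$ and $x_i$ has a term linear in $\zeta$. But no element of $\C[x]/(g)$ has such a term. This proves the claim.

If $h_1\ne0$, then $g$ has terms linear in $t_1=x_1$, so $\Gamma_1=\N$. The coefficient of $t_1^{w_2-1}$ shows that $h_1\in W$. Thus $t_1\mapsto t_1-h_1$ is an automorphism of $W$, and we may assume $h_1=0$. The same argument then removes $h_2$. Now $g$ involves only $t_1$ and $t_2$, so $R$ is a product of two monomial curves.
\end{proof}

\begin{proposition}\label{cone}
Let $B'$ be a Brieskorn ring that is not a polynomial ring. Grade $B'[u]$ so that $w=\deg u$ exceeds the degree of the pencil of $B'$. Let $g$ be homogeneous and monic in $u$, with $B'[u]/(g)$ spherical. Then either $g$ is linear in $u$, or $g=u^\lambda-h$ with $h$ a prime power of $B'$. In both cases $\Proj B'[u]/(g)\to\Proj B'$ is bijective.
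\end{proposition}

\begin{proof}
Let $d_1,\dots,d_s>1$, $s\ge3$, be the isotropy orders of $B'$ in its own grading, with primes $\xi_j$. Let $\lambda$ be the greatest common divisor of the degrees of $B'$ in $B'[u]$. Then $\gcd(\lambda,w)=1$ and $w>\lambda\prod d_j$. We may assume $g\neq u$. Then $g$ is a polynomial in $u_0=u^\lambda$, say of degree $n_0$.

Put $e_j=\gcd(d_j,w)$. The orbits in $u=g=0$ have isotropy order divisible by $\lambda$, and those in $\xi_j=g=0$ have isotropy order divisible by $e_j$. Each of these loci therefore contains only one nonzero orbit if the corresponding number exceeds $1$. So it suffices to prove $n_0=1$.

The Veronese subring of order $\lambda\prod e_j$ is spherical. It has the form $B''[u_0]/(g)$, where $B''$ is a Brieskorn ring with isotropy orders $d_j'=d_j/e_j$. The degree $w'=w/\prod e_j$ of $u_0$ is prime to every $d'_j$ and exceeds $\prod d_j'$.

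Suppose first that at least three of the $d_j'$ exceed $1$. The surface $\Proj B''[u_0]$ is a rational homology manifold with the Betti numbers of $\mathbb P^2$, and $g=0$ is a topological sphere in it. The complement is therefore affine and $\Q$--acyclic. It contains the point given by the $u_0$--axis, whose local fundamental group is not abelian. By (F3), all the singular points $u_0=\xi_j=0$ with $d'_j>1$ lie on $g=0$. So the product $P_0$ of the isotropy orders of $B''[u_0]/(g)$ is divisible by $\prod d_j'$. Hilbert functions give $1/P_0=n_0/\prod d_j'$, whence $n_0=1$.

Otherwise $B''$ is a polynomial ring and Lemma \ref{well} applies. If $n_0>1$, then $g$ has no linear term, since $u_0$ is the heaviest variable. So in suitable coordinates $x_1,x_2$ of $B''$ we have $g=x_1^{w'}+(u_0+h)^{n_0}$. Every orbit of $\Spec B''$ other than the two axes is free and has $n_0>1$ orbits above it. But for each $j$, either $d_j'>1$, so that the orbit is not free, or $e_j>1$, so that only one orbit lies above it. This gives $s\le2$, a contradiction.
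\end{proof}

\section{Graded rings of hypersurfaces}\label{s3}

\begin{theorem}\label{tower}
Let $X$ be as in Theorem \ref{A}. If $R=\gr_\nu\cO_X$ is a complete intersection, then it is splice-like.
\end{theorem}

\begin{proof}
We first show that $R$ is built by adjoining one variable and one equation at a time. This parallels the description of a plane branch as an overweight deformation of its monomial curve \cite{Te}.

Take a minimal presentation $R=\C[u_1,\dots,u_N]/(g_1,\dots,g_{N-2})$, with the weights $w_j$ and the degrees of the $g_i$ in nondecreasing order. The completion of $\cO_X$ is defined by series $G_i=g_i+(\text{higher weight terms})$. Their linear parts have rank $N-3$. We claim that
\begin{equation}\label{deg}
\deg g_i<w_{i+3}\qquad(1\le i\le N-3).
\end{equation}
If this fails for $i$, the linear parts of $G_i,\dots,G_{N-2}$ involve only $u_{i+4},\dots,u_N$. The rank is then at most $(i-1)+(N-i-3)=N-4$, which is impossible.

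By \eqref{deg} we can form
\[R_i=\C[u_1,\dots,u_{i+2}]/(g_1,\dots,g_i),\qquad 0\le i\le N-2 .\]
Each $R_i$ is a domain of dimension two, because the domain $R$ is the quotient of a polynomial ring over $R_i$ by a homogeneous regular sequence. By Lemma \ref{sph}, it is enough to prove by induction that \emph{if $R_i$ is spherical then it is splice-like}. This is clear for $i=0$. Write $R_i=R_{i-1}[u]/(g)$, where $u=u_{i+2}$ is a variable of largest weight $w$.

Suppose that $g$ contains no pure power of $u$. Then the $u$--axis is an orbit $\xi_c=0$ of $\Spec R_i$, with $d_c=w$. The other variables are divisible by $\xi_c$ and have degree at most $w$. Every prime other than $\xi_c$ has degree divisible by $w$, so these variables are multiples of powers of $\xi_c$ by scalars. Thus $R_i$ is the product of a monomial curve and a line.

Suppose now that $g$ is monic in $u$. Let $B'$ be the normalization of $R_{i-1}$. Then $B'[u]/(g)$ lies between $R_i$ and its normalization, so it is spherical. We check that $R_{i-1}$ is spherical.

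Since $R_i$ is finite and flat over $R_{i-1}$, each analytic local ring of $\Spec R_{i-1}$ embeds in one of $\Spec R_i$. It is therefore a domain, and $\Spec B'\to\Spec R_{i-1}$ is bijective.

If the link of $B'$ were not a homology sphere, there would be a normal cone $T$ and a nontrivial cyclic cover $T\to\Spec B'$, unramified off the vertex. By Grothendieck's connectedness theorem, the hypersurface $g=0$ in $T\times\C$ stays connected when its vertex is removed. This would give a connected cyclic cover of the link of $B'[u]/(g)$, which is a homology sphere. So $R_{i-1}$ is spherical, and by induction it is splice-like.

If $B'$ is a polynomial ring, Lemma \ref{like}(2) and Proposition \ref{prod} show that $R_i$ is splice-like.

If it is not, then $R_{i-1}$ contains the pencil of $B'$. Moreover $w$ exceeds the degree of this pencil. Otherwise, by \eqref{deg}, all relations of $R_{i-1}$ would lie in degrees where $\dim B'_k\le1$. Its prime ideal would then be binomial, and $B'$ would be toric, hence polynomial. So Proposition \ref{cone} applies. It shows that $R_i$ is generated by elements vanishing on a single orbit, and that the pencil of $B'$ is also the pencil of the normalization of $R_i$. Hence $R_i$ is splice-like.
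\end{proof}

\section{End curves and Theorem \ref{A}}\label{s4}

Let $X$ be as in Theorem \ref{A}, and let $E$ be an exceptional curve with valuation $\nu$. Call a point $c\in E$ \emph{essential} if the branch attached at $c$ contains a curve of the minimal good resolution.

If $R=\gr_\nu\cO_X$ is splice-like, then every essential point is available. Indeed, suppose $c$ is not available. Then $R$ is a product of two monomial curves, and $c$ is a free orbit in its smooth locus. So $C=\Proj R$ is a smooth Cartier divisor of $X_\nu$ at $c$. The branch at $c$ can then be omitted from a good resolution.

\begin{proposition}\label{walk}
Let $E$ and $E'$ be exceptional curves of a good resolution, with valuations $\nu$ and $\nu'$, meeting at an essential point $c$ of $E$. If $\gr_\nu\cO_X$ is a complete intersection, so is $\gr_{\nu'}\cO_X$.
\end{proposition}

\begin{proof}
Take local coordinates at $c$ defining $E$ and $E'$. Let $\nu_t$ be the monomial valuation with weights $(1-t,t)$, so that $\nu_0=\nu$ and $\nu_1=\nu'$. For $\varphi\in\cO_X$ nonzero, let $\sigma(\varphi)\in\N^2$ be the lexicographically smallest exponent in its expansion at $c$.

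Let $\Lambda$ be the semigroup of these exponents. By Theorem \ref{tower} and Lemma \ref{like}(3), $\C[\Lambda]$ is a complete intersection, and $\Lambda$ has generators of two kinds. A function representing a \emph{forward} generator has a power of $\xi_c$ as initial form. A function representing a \emph{backward} generator has initial form prime to $\xi_c$.

Let $t(\varphi)$ be the largest $t\le1$ such that $s\mapsto\nu_s(\varphi)$ is linear on $[0,t]$. For backward generators $t(\varphi)=1$. In general, the break points are determined by the intersection numbers $(i,i')$ with $E$ and $E'$ of the non-exceptional branches of $\varphi=0$ through $c$. The inverse of the intersection matrix has negative integer entries, so $i+i'\le\nu(\varphi)$. Thus $t(\varphi)$ takes only finitely many values, all rational, once $\sigma(\varphi)$ is fixed.

Represent each generator of $\Lambda$ by a function with $t(\varphi)$ as large as possible. Let $t_0$ be the smallest of the resulting numbers, and put $R'=\gr_{\nu_{t_0}}\cO_X$.

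For each $\sigma\in\Lambda$, choose a monomial $m_\sigma$ in the representatives with $\sigma(m_\sigma)=\sigma$. Every function is a linear combination of the $m_\sigma$ modulo terms of arbitrarily high order. The $\nu_{t_0}$--initial form of $m_\sigma$ still has smallest exponent $\sigma$. These initial forms are therefore linearly independent, and they form a basis of $R'$. So $R'$ has a filtration with associated graded ring $\C[\Lambda]$. Hence $R'$ is a complete intersection, and it remains to show that $t_0=1$.

Suppose $t_0<1$. The curve of $\nu_{t_0}$ has two distinguished points: $c_-$ toward $E$, and $c_+$ toward $E'$. All its other points have isotropy order $1$. By Theorem \ref{tower}, $R'$ is splice-like. The point $c_+$ is essential, hence available. The point $c_-$ is available because of the backward generators. By Lemma \ref{like}(2), $R'$ is generated by powers of $\xi_{c_-}$ and $\xi_{c_+}$.

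Take a representative $\varphi$ with $t(\varphi)=t_0$. It is forward, and it has no zeros in the direction $c_-$. So its initial form in $R'$ has a term $\xi_{c_+}^k$, and this term has exponent $\sigma(\varphi)$. The term itself lies in $R'$; lift it to a function $\psi$. All non-exceptional zeros of $\psi$ lie in the direction $c_+$. Thus $\sigma(\psi)=\sigma(\varphi)$ and $t(\psi)>t_0$, contrary to the choice of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that one graded ring is a complete intersection. Let $E$ be a leaf of the minimal good resolution. Applying Proposition \ref{walk} along the path to $E$, we find that the graded ring $R$ of $E$ is a complete intersection. It is therefore splice-like.

The leaf has only one essential point, so some other point $c\in E$ is available. We have $d_c=1$, and $\Proj R$ is smooth at $c$. It follows that $\xi_c\in R$. This is immediate if $R$ contains the pencil. If $R$ is a product of monomial curves, smoothness says that the semigroup at $c$ is $\N$.

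A function with initial form $\xi_c$ has a single non-exceptional branch of zeros, which is reduced, smooth and transverse to $E$ at $c$. It is an end-curve function. The theorem of Neumann and Wahl now shows that $X$ is of splice type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
(1) The weight filtration has as graded ring the hypersurface defined by the initial form. This is a domain, so the filtration comes from a divisorial valuation.

(2) We may take $f\in\C\{x,y\}[z]$ to be a Weierstrass polynomial. The Rees valuations of $(x^a,y^b)\cO_X$ are the extensions of the monomial valuation with weights $(b,a)$. By hypothesis there is only one, $\nu$. So $f$ is irreducible over the completed fraction field of $\C\{x,y\}$.

By MacLane \cite{Ma}, there are monic key polynomials $\varphi_1,\dots,\varphi_{h+1}=f$, of degrees $1=n_1<\dots<n_{h+1}$, with the following properties:
\begin{itemize}
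\item $e_i=n_{i+1}/n_i$ is an integer, and $\nu(\varphi_{i+1})>e_i\nu(\varphi_i)$;
\item the value of a linear combination of the monomials $\prod_{i\le h}\varphi_i^{a_i}$, $0\le a_i<e_i$, is the least value of its terms.
\end{itemize}
In residue characteristic zero the $\varphi_i$ can be taken to be approximate roots of $f$. This goes back to Abhyankar and Moh; see \cite{AGN} for general valued fields.

Approximate roots lie in $\C\{x,y\}[z]$, so the above monomials form a basis of $\cO_X$ over $\C\{x,y\}$. Their initial forms are then a basis of $\gr_\nu\cO_X$ over $\C[x,y]$. The expansion of $\varphi_{i+1}$ gives a monic relation of degree $e_i$ for the initial form of $\varphi_i$ over the preceding generators. By comparing ranks, these $h$ relations present $\gr_\nu\cO_X$. It is thus a complete intersection.

(3) For general coordinates, $(x,y)$ is a reduction of the maximal ideal, so (2) applies.

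In all cases Theorem \ref{A} shows that $X$ is of splice type, and \cite{NO} gives the Casson Invariant Conjecture.
\end{proof}

\section{Seifert links and Theorem \ref{C}}\label{s5}

Let $X=\{f=0\}$ be as in Theorem \ref{C}. The only singularity with link $\Sigma(2,3,5)$ is $E_8$, so we exclude this case. Put
\[P=\prod p_i,\qquad w_i=P/p_i,\qquad a=(n-2)P-\sum w_i>0 .\]
Let $\nu$ be the valuation of the central curve $C\subset X_\nu$. The ring $B=B_\nu$ has generators $\xi_i$ of degree $w_i$, and $n-2$ relations of degree $P$. A generator of the canonical module of $X$, or of $B$, has weight $-a$.

The pair $(X_\nu,C)$ is purely log terminal, and $K+C$ is ample. So it is the log canonical modification of $X$. The space
\[\mathcal X=\Spec_{X_\nu}\bigoplus_{k\in\Z}\cO(-kC)\tau^{-k}\]
is smooth over the $\tau$--line, with general fiber $X\setminus o$ and special fiber $\Spec B\setminus0$.

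\begin{proposition}\label{amb}
There is a rational multiple $v$ of a divisorial valuation centered at the origin of $\C^3$ with the following properties.
\begin{enumerate}
\item $d=v(f)$ is at most $P$.
\item The log discrepancy of $v$ is $A=d-a$.
\item If $v(\varphi)<d$, then $\nu(\varphi|_X)=v(\varphi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the valuation.} We may assume that $f$ is a polynomial, and work in a neighborhood of the origin. By \cite{OX} there is a projective birational map $Y\to\C^3$, with reduced exceptional divisor $\Delta$ and strict transform $\tilde X$, such that $(Y,\tilde X+\Delta)$ is log canonical and $K_Y+\tilde X+\Delta$ is relatively ample. It is an isomorphism off the origin.

Every exceptional curve of $\tilde X$ lies in $\Delta$. By adjunction, the normalization of $\tilde X$ is therefore the log canonical modification $X_\nu$. At a general point of $C$ the pair $(Y,\tilde X+\Delta)$ is the product of a line with a cyclic quotient $\C^2/\mu_m$ and its two axes. Let $S$ be the component of $\Delta$ through $C$.

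No other component of $\Delta$ meets $\tilde X$. An intersection point would be a log canonical center, and by inversion of adjunction $(X_\nu,C)$ would not be purely log terminal \cite[Chapters 4 and 7]{Ko}.

Let $N=\ord_Sf$, and let $A_0>0$ be the log discrepancy of $S$ over $\C^3$. Near $\tilde X$ we have
\[\tilde X\sim-NS,\qquad K_Y+\tilde X+S\sim(A_0-N)S .\]
The second divisor is $\Q$--Cartier and has positive degree on $C$. Hence $S$, $\tilde X$ and $K_Y$ are $\Q$--Cartier near $\tilde X$, and $Y$ is log terminal there.

The divisor $\tilde X$ is relatively ample on its own support, since $S$ restricts to $C/m$. By the Zariski--Fujita theorem \cite{Fu} it is relatively semiample. The resulting map $Y\to Y'$ is an isomorphism near $\tilde X$, and contracts the other components of $\Delta$ to points. On $Y'$ the divisor $-S$ is ample. So $W=\gr_{\ord_S}\cO_{\C^3}$ is a finitely generated domain. Let $g\in W$ be the initial form of $f$, and put $v=\ord_S/m$.

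\emph{Step 2: the zero set of $g$.} Consider $\mathcal Y=\Spec_{Y'}\bigoplus_k\cO(-kS)\tau^{-k}$, whose special fiber is $\Spec W\setminus0$. It is Cohen--Macaulay over the log terminal locus of $Y'$.

Over a general point of $C$, the toric description shows that $\tau$ and $f/\tau^N$ are part of a system of local coordinates. So the Cartier divisor $f/\tau^N=0$ is normal. It is therefore the pull-back of $\mathcal X$ under $\tau\mapsto\tau^m$.

Thus, off the vertex, the scheme $g=0$ is $\Spec B\setminus0$, and $\Spec W$ is smooth along it. In particular the singular locus of $\Spec W$ has dimension at most one.

\emph{Step 3: the normalization $\tilde W$ is Cohen--Macaulay.} The form $dx\,dy\,dz\,d\tau/\tau^{A_0}$ has no zeros or poles on $\mathcal Y$. Its residue shows that the canonical module of $\tilde W$ is $\tilde W(-A_0)$.

Write $\tilde W=\bigoplus_kH^0(T,\lfloor kL\rfloor)$, with $L$ an ample $\Q$--divisor on the normal surface $T=\Proj\tilde W$. By \cite{Wa},
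\[K_T+\lceil(k+A_0)L\rceil\sim\lfloor kL\rfloor\qquad\text{for all }k .\]
We have $H^1(T,K_T+\lceil jL\rceil)=0$ for $j>0$, by the vanishing theorem for normal surfaces \cite{Sa}. Hence $H^1(T,\lfloor kL\rfloor)=0$ for $k>-A_0$. By Serre duality it also vanishes for $k<0$. Since $A_0>0$, it vanishes for all $k$, so $\tilde W$ is Cohen--Macaulay.

It follows that $\tilde W/(g)$ is normal, and so equals $B$. We now grade by $v$, which gives $B$ its usual grading. Adjunction yields (2). A nonzero element of $\tilde W$ of degree less than $d$ is not divisible by $g$, which yields (3).

\emph{Step 4: the bound on $d$.} Suppose $d>P$. Then the relations of $B$ lift unchanged to $\tilde W$, so $\tilde W=B[g]$ and $T$ is a cone over $C$.

The normalization of $S\subset Y$ is birational to $T$. With its different, it is a log canonical pair with ample log canonical class. A curve of $T$ other than $C$ occurs in the different only if it has nontrivial isotropy, and such curves are rulings.

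On a common resolution, the only horizontal boundary components are therefore $C$ and one section over the vertex, each with coefficient at most $1$. The log canonical class then has degree at most $-2+1+1=0$ on a general ruling. This contradicts its bigness.
\end{proof}

\begin{lemma}\label{form}
Let $l,\varphi\in\cO_X$, where the initial form of $l$ is $\xi_n^k$ with $k>0$. If $dl\wedge d\varphi\neq0$, then its weight is at least $w_{n-1}+w_n$.
\end{lemma}

\begin{proof}
Let $e$ be the weight. On $\mathcal X$ write $l=\tau^{kw_n}L$ and $dl\wedge d\varphi=\tau^e\beta_\tau$. Here $\beta_0$ is a nonzero regular two-form of weight $e$ on $\Spec B\setminus0$.

A loop on the smooth irreducible curve $\Gamma=\{\xi_n=1\}$ moves to loops on the nearby curves $L=1$. On those curves $\beta_\tau/dL$ is a constant multiple of $d\varphi$, so it has no periods. Passing to the limit, $\beta_0/d\xi_n$ is the differential of a nonconstant regular function on $\Gamma$.

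We may take this function to be an eigenfunction of $\mu_{w_n}$. It is then the restriction of a homogeneous $b\in B$ prime to $\xi_n$, and $\deg b\ge w_{n-1}$. By homogeneity, $\beta_0=\xi_n^i\,d\xi_n\wedge db$ for some $i\in\Z$. The form $d\xi_n\wedge db$ does not vanish on the orbit $\xi_n=0$, so $i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $v$ as in Proposition \ref{amb}. For any coordinates, $v(x)+v(y)+v(z)\le A<d$. So $v$ and $\nu$ agree on coordinate functions, and
\begin{equation}\label{sum}
\nu(x)+\nu(y)+\nu(z)\le P-a=\sum w_i-(n-3)P .
\end{equation}

(1) Suppose $n\ge4$. Then $\sum_{i\ne n-1}1/p_i<n-3$; the extreme case is $\frac12+\frac13+\frac17<1$. Hence $P-a<w_{n-1}$. By \eqref{sum}, the initial form of each coordinate is a power of $\xi_n$, up to a scalar.

The form $dx\wedge dy/f_z$ generates the canonical module of $X$. So Lemma \ref{form} gives
\[\nu(f_z)\ge a+w_{n-1}+w_n>P,\]
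and likewise for $f_x$ and $f_y$. On the other hand, $f$ is integral over $(xf_x,yf_y,zf_z)$, so some partial derivative has $v$--value less than $d\le P$. This contradicts Proposition \ref{amb}(3).

(2) Now the right side of \eqref{sum} is $w_1+w_2+w_3<P$. In degrees below $P$ we have $\dim B_k\le1$. So if two coordinates have the same value, we can raise one of them by subtracting a multiple of the other. By \eqref{sum} this process ends. The initial forms of $x,y,z$ are then, up to scalars, three different monomials in $\xi_1,\xi_2,\xi_3$.

Suppose that none of them is one of the $\xi_i$. According as three, two, or at most one of them are powers of $\xi_3$, the sum of their weights is at least
\[9w_3,\qquad w_2+6w_3,\qquad 2w_2+4w_3 .\]
Since $w_3<w_2<w_1<4w_3$, each of these exceeds $w_1+w_2+w_3$. This contradicts \eqref{sum}.

So some coordinate, say $x$, has initial form $\xi_i$, and the curve $X\cap\{x=0\}$ is irreducible. Choose a second coordinate $y$ not vanishing on this curve, and take a resolution on which the divisor of $xy$ has normal crossings. For large $b$, the function $x/y^b$ has one point of indeterminacy, where the strict transform of $x=0$ meets the exceptional curve. There it is a unit times a quotient of powers of the two local coordinates. Hence $(x,y^b)\cO_X$ has a single Rees valuation.

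By Corollary \ref{B}, $X$ is of splice type and satisfies the Casson Invariant Conjecture. For a diagram with one node and three leaves, splice type means that $X$ has an equation of the stated form.
\end{proof}

\end{document}
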